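\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newenvironment{proof}{{\sc Proof.}}{{\sc q.e.d.} \\}
\newenvironment{proof1}{{\sc Proof of Theorem~\ref{main}.}}{{\sc q.e.d.} \\}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\Large{A Two-Point Proof of the Bochner Formula for Harmonic Maps into
Non-Positively Curved Metric Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.1in}

\begin{quote}
\emph{Abstract.} We give a short proof of Freidin's Bochner inequality for
harmonic maps from Riemannian manifolds into NPC and CAT($-1$) spaces. Triangle
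and quadrilateral comparison yield a linear differential inequality for
functions of $d(u(x),u(y))$ on the product of the domain with itself. Rescaled
at the diagonal, it converges to the Bochner inequality, with the Ricci term
supplied by the Jacobi equation. No domain variation, frequency function or mean
value expansion is needed. The argument gives an inequality for the whole
pull-back tensor, of which Freidin's is the trace.
\end{quote}

\section{Introduction}

The Bochner identity of Eells and Sampson \cite{ES} expresses the Laplacian of
the energy density of a smooth harmonic map through its Hessian and the
curvatures of the domain and target. Harmonic maps into singular spaces were
developed by Gromov and Schoen \cite{GS}, Korevaar and Schoen \cite{KS} and Jost
\cite{J}. There the identity cannot be obtained by differentiating, but one can
ask for the inequality that remains when the Hessian term is dropped.

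The targets we consider are complete geodesic spaces. Such a space is NPC if its
geodesic triangles are at least as thin as the triangles in $\R^2$ with the same
side lengths, and CAT($-1$) if this holds with $\Hyp^2$ in place of $\R^2$. A map
is harmonic if it locally minimizes the energy of \cite{KS}. It then has a
pull-back tensor $\pi$, whose trace is the energy density $\abs{\nabla u}^2$.
Extending work of Chen \cite{Ch} on simplicial targets and of Mese \cite{Me} on
flat domains, Freidin \cite{F} proved the following.

\begin{theorem}[Freidin]\label{main}
Let $M$ be a Riemannian manifold, $X$ an NPC space and $u:M\to X$ a harmonic
map. Then, in the sense of distributions,
\[
\frac12\Delta\abs{\nabla u}^2\ge Ric:\pi .
\]
If $X$ is CAT($-1$), then
\[
\frac12\Delta\abs{\nabla u}^2\ge Ric:\pi+\abs{\nabla u}^4-\pi:\pi .
\]
Here $A:B=g^{ij}g^{k\ell}A_{ik}B_{j\ell}$.
\end{theorem}

The proof in \cite{F}, which Freidin and Zhang \cite{FZ} adapted to CAT(1)
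targets, starts from the domain and target variation formulas. It expands the
frequency function of \cite{GS} to second order at almost every point, deduces
an asymptotic mean value inequality, and converts that into a weak inequality.
Of these steps we keep only the target variation.

For NPC targets our argument runs as follows. Put $H(x,y)=\frac12d^2(u(x),u(y))$.
The target variation gives $\Delta_xH\ge\abs{\nabla u}^2(x)$ and
$\Delta_yH\ge\abs{\nabla u}^2(y)$. Let $\Box H$ be the trace of the mixed
derivative $\partial_x\partial_yH$, taken using parallel transport from $x$ to
$y$. Quadrilateral comparison gives
$2\Box H\ge-\abs{\nabla u}^2(x)-\abs{\nabla u}^2(y)$. Adding,
\[
(\Delta_x+\Delta_y+2\Box)H\ge0 .
\]
Now set $y=x+\eps w$, divide by $\eps^2$, and let $\eps\to0$. The function
converges to $\frac12\pi_x(w,w)$ and the coefficients of the operator converge
smoothly, so the inequality survives. The limit reads
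$\frac12(\Delta\pi)(w,w)\ge\pi(Ric\,w,w)$, and its trace is the theorem. For
CAT($-1$) targets we use $\cosh d-1$ in the pure derivatives and
$4\log\cosh(d/2)$ in the mixed ones. With this choice no term quadratic in
$\nabla d$ appears, and the same weak limit suffices.

The ingredients have a history. Korevaar and Schoen \cite{KS} compared $u$ with
its translates. This proves the NPC case on flat domains, but on curved domains
it leaves error terms with unspecified constants; see also its recent use for the
heat flow by Lin and Wang \cite{LW}. The work closest to ours is that of Zhang
and Zhu \cite{ZZ} and of Zhang, Zhong and Zhu \cite{ZZZ}, who already combine
$d(u(x),u(y))$, quadrilateral comparison and parallel transport. By a Hopf--Lax
formula and a perturbed maximum principle, \cite{ZZZ} obtains a Bochner
inequality for the pointwise Lipschitz constant, which was extended to RCD
domains by Gigli \cite{Gi} and by Mondino and Semola \cite{MS}. Those results
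concern the largest eigenvalue of $\pi$ and a lower bound for $Ric$, rather than
the trace of $\pi$ and the pairing $Ric:\pi$. The operator
$\Delta_x+\Delta_y+2\Box$ generates the parallel coupling of Brownian motions, a
variant of the coupling of Kendall \cite{Ke} and Cranston \cite{Cr}, and it is
known that linearizing this coupling produces the Ricci tensor \cite{ACT}. Our
contribution is to treat the two-point inequality as one between distributions,
so that it can be linearized directly, and to put the CAT($-1$) case in the same
linear form.

In \S\ref{Sprelim} we state the standard results that we quote and compute the
limit of the operator. In \S\ref{Starget} we prove the two comparison
inequalities, and in \S\ref{Sbochner} we combine them. No result of \cite{F} is
used.

\section{Preliminaries}\label{Sprelim}

We treat both cases together. Let $\kappa=0$ if $X$ is NPC and $\kappa=1$ if $X$
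is CAT($-1$). The \emph{model plane} is $\R^2$ or $\Hyp^2$ accordingly. Define
\[
\begin{array}{lll}
h(r)=r^2/2,&\psi(r)=r^2/2&\text{if }\kappa=0,\\[3pt]
h(r)=\cosh r-1,\quad&\psi(r)=4\log\cosh(r/2)\quad&\text{if }\kappa=1.
\end{array}
\]
In both cases $h''=1+\kappa h$, and as $r\to0$,
\begin{equation}\label{taylor}
h(r)=\frac{r^2}2+O(r^4),\qquad h(r)-\psi(r)=\frac{\kappa r^4}{16}+O(r^6).
\end{equation}

The theorem is local, so we work in a small geodesically convex coordinate ball
$U\subset M$, regarded as a subset of $\R^n$, with a smooth orthonormal frame
$E_1,\dots,E_n$. Differential inequalities are meant in the sense of
distributions. On tensors, $\Delta=\mathrm{tr}\,\nabla^2$ is the connection
Laplacian. We write $Ric\,w$ and $\pi w$ for the vectors dual to $Ric(w,\cdot)$
and $\pi(w,\cdot)$, so that $Ric\,w=\sum_kR(w,E_k)E_k$.

Beyond the definitions we quote three facts.
\begin{enumerate}
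\item[(A)] \cite[Theorem 2.4.6]{KS} A harmonic map into an NPC space is locally
Lipschitz. Shrinking $U$, we assume that $u$ is Lipschitz and energy minimizing
on $U$.
\item[(B)] \cite[\S1.9 and Theorem 2.3.2]{KS} A Lipschitz map $v$ from $U$ to an
NPC space has a bounded measurable symmetric tensor $\pi^v\ge0$ such that, for
each $w\in\R^n$ and almost every $x$,
\[
\lim_{\eps\to0^+}\frac{d^2(v(x),v(x+\eps w))}{\eps^2}=\pi^v_x(w,w).
\]
Its energy density is $\abs{\nabla v}^2=\mathrm{tr}_g\,\pi^v$.
\item[(C)] \cite[Proposition II.1.11]{BH} For any four points of $X$, in a given
cyclic order, there are four points of the model plane for which the four sides
have the same lengths and the two diagonals are at least as long.
\end{enumerate}
We abbreviate $\pi=\pi^u$ and $e=\abs{\nabla u}^2$.

For $x,y\in U$ let $P_{xy}$ be parallel transport along the geodesic from $x$ to
$y$. On $U\times U$ define
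\[
\Box=\sum_kE_k(x)^i\,\big(P_{xy}E_k(x)\big)^j\,\partial_{x^i}\partial_{y^j},
\qquad L=\Delta_x+\Delta_y+2\Box .
\]
These operators have smooth coefficients. Let $\Box_\eps$ and $L_\eps$ be the
same operators written in the variables $(x,w)$, where $y=x+\eps w$. On any
compact subset of $U\times\R^n$ they are defined for all small $\eps>0$. Put
$\Delta_w=g^{ij}(x)\partial_{w^i}\partial_{w^j}$.

\begin{proposition}\label{limit}
As $\eps\to0$ we have $\eps^2\Box_\eps\to-\Delta_w$, and $L_\eps$ converges to an
operator $L_0$. In both cases the coefficients converge with all derivatives on
compact subsets of $U\times\R^n$. For every bounded measurable symmetric
$2$-tensor $T$ on $U$,
\begin{equation}\label{L0}
L_0\big[T_x(w,w)\big]=(\Delta T)_x(w,w)-2T_x(Ric\,w,w).
\end{equation}
\end{proposition}

\begin{proof}
The change of variables replaces $\partial_{x^i}$ by
$\partial_{x^i}-\eps^{-1}\partial_{w^i}$ and $\partial_{y^j}$ by
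$\eps^{-1}\partial_{w^j}$. The coefficients of $\Box$ equal $g^{ij}(x)$ when
$y=x$, which gives the first limit.

For the second, consider the geodesics
\[
\gamma_k^\eps(t)=\exp_{x+\eps w}\big(t\,P_{x,x+\eps w}E_k(x)\big),
\qquad\gamma_k=\gamma_k^0 .
\]
The curve $(\gamma_k,\gamma_k^\eps)$ is a geodesic of $M\times M$, and $L$ at
$(x,x+\eps w)$ is the sum of the second derivatives along these $n$ curves. In
the variables $(x,w)$ this says that, for smooth $f$,
\[
L_\eps f(x,w)=\sum_k\frac{d^2}{dt^2}\Big|_{t=0}f\big(\gamma_k(t),J_k^\eps(t)\big),
\qquad J_k^\eps(t)=\frac{\gamma_k^\eps(t)-\gamma_k(t)}{\eps},
\]
the difference being taken in coordinates. Since $\gamma_k^\eps(t)$ is smooth in
$(x,w,t,\eps)$, so is $J_k^\eps(t)$, up to and including $\eps=0$. Hence $L_\eps$
converges as claimed, and $L_0$ is given by the same formula with
$J_k=\partial_\eps\gamma_k^\eps|_{\eps=0}$ in place of $J_k^\eps$.

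Now $J_k$ is a Jacobi field along $\gamma_k$. The vector field
$y\mapsto P_{xy}E_k(x)$ is parallel along all geodesics from $x$, so its
covariant derivative vanishes at $x$. With primes denoting covariant derivatives,
we therefore have
\[
J_k(0)=w,\qquad J_k'(0)=0,\qquad J_k''(0)=-R(w,E_k)E_k .
\]
For smooth $T$ it follows that
\[
\frac{d^2}{dt^2}\Big|_{t=0}T(J_k,J_k)
=(\nabla^2_{E_k,E_k}T)(w,w)-2T\big(R(w,E_k)E_k,w\big),
\]
and summing over $k$ gives \eqref{L0}. Both sides of \eqref{L0} are continuous in
$T$ for convergence of distributions, so the general case follows by mollifying
$T$.
\end{proof}

\section{Target Variation and Quadrilateral Comparison}\label{Starget}

We first bound the pure second derivatives. The inequality is a form of the
well-known target variation formula (see \cite{GS,F}, and \cite[Lemma 2.5]{ZZZ}
for positive curvature bounds). We include a proof covering both values of
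$\kappa$.

\begin{proposition}\label{pure}
Let $Q\in X$ and $\rho=d(u,Q)$. Then $\Delta h(\rho)\ge(1+\kappa h(\rho))\,e$ on
$U$.
\end{proposition}

\begin{proof}
Take $0\le\eta\in C_c^\infty(U)$. For small $t>0$ the function
$\rho_t=\rho-t\eta h'(\rho)$ lies between $0$ and $\rho$. Let $u_t(x)$ be the
point at distance $\rho_t(x)$ from $Q$ on the geodesic from $Q$ to $u(x)$. Put
$\lambda_t=h'(\rho_t)/h'(\rho)$, extended continuously by $1-t\eta$ where
$\rho=0$. Then $0\le\lambda_t\le1$, and uniformly on $U$,
\[
\lambda_t=1-t\eta h''(\rho)+O(t^2).
\]

In the model plane, a triangle with sides $a,b,c$ and angle $\theta$ opposite to
$c$ satisfies the law of cosines
\[
h(c)-h(a-b)=h'(a)h'(b)(1-\cos\theta).
\]
Apply it twice, with the same $\theta$: to the comparison triangle of
$Q,u(x),u(y)$, and to the smaller triangle cut off by the comparison points of
$u_t(x)$ and $u_t(y)$. Triangle comparison gives
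\begin{multline*}
h\big(d(u_t(x),u_t(y))\big)\le h\big(\rho_t(x)-\rho_t(y)\big)\\
+\lambda_t(x)\lambda_t(y)
\Big[h\big(d(u(x),u(y))\big)-h\big(\rho(x)-\rho(y)\big)\Big].
\end{multline*}
(If $\rho(x)$ or $\rho(y)$ is zero, the bracket vanishes and equality holds.) In
particular $u_t$ is Lipschitz. Put $y=x+\eps w$, divide by $\eps^2/2$, and let
$\eps\to0$. By (B) we get
$\pi^{u_t}\le d\rho_t\otimes d\rho_t+\lambda_t^2(\pi-d\rho\otimes d\rho)$ almost
everywhere. Since
$\nabla\rho_t=(1-t\eta h''(\rho))\nabla\rho-th'(\rho)\nabla\eta$, the trace of
this inequality is
\[
\abs{\nabla u_t}^2\le
e-2t\Big(\eta h''(\rho)\,e+\la\nabla\eta,\nabla h(\rho)\ra\Big)+O(t^2).
\]
The map $u$ is minimizing and $u_t=u$ outside the support of $\eta$. So the
expression multiplying $-2t$ has non-positive integral over $U$. As
$h''=1+\kappa h$, this is the assertion.
\end{proof}

The mixed derivatives are controlled by a four-point inequality. For $\kappa=0$
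it is Reshetnyak's quadruple comparison. For $\kappa=1$ it is a relative of
Ptolemy's inequality. We write $pq$ for $d(p,q)$.

\begin{lemma}\label{four}
For $p,p',q,q'\in X$,
\[
\psi(pq')+\psi(p'q)-\psi(pq)-\psi(p'q')\le
\begin{cases}
pp'\cdot qq'&\text{if }\kappa=0,\\[6pt]
\dfrac{4\sinh(pp'/2)\sinh(qq'/2)}{\cosh(pq/2)\cosh(p'q'/2)}&\text{if }\kappa=1.
\end{cases}
\]
\end{lemma}

\begin{proof}
The quadrilateral $p,q,q',p'$ has diagonals $pq'$ and $p'q$, and $\psi$ is
increasing on $[0,\infty)$. By (C) we may thus assume that the points lie in the
model plane. In $\R^2$ the left side equals $\la p-p',q-q'\ra$, and we are done.

For $\Hyp^2$ use the unit disc in $\mathbb C$. With
$N(z)=(1-\abs z^2)^{1/2}$, the hyperbolic distance satisfies
\[
\cosh\frac{d(z,\zeta)}2=\frac{\abs{1-z\bar\zeta}}{N(z)N(\zeta)},\qquad
\sinh\frac{d(z,\zeta)}2=\frac{\abs{z-\zeta}}{N(z)N(\zeta)}.
\]
Take absolute values in the identity of complex numbers
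\[
(1-p\,\bar q')(1-p'\bar q)=(1-p\,\bar q)(1-p'\bar q')+(p-p')(\bar q-\bar q')
\]
and divide by $N(p)N(p')N(q)N(q')$. In terms of distances this gives
\[
\cosh\frac{pq'}2\cosh\frac{p'q}2\le
\cosh\frac{pq}2\cosh\frac{p'q'}2+\sinh\frac{pp'}2\sinh\frac{qq'}2 .
\]
Divide by the first term on the right, take logarithms, and use
$\log(1+s)\le s$.
\end{proof}

On $U\times U$ we now set
\[
D(x,y)=d(u(x),u(y)),\qquad H=h(D),\qquad\Psi=\psi(D).
\]

\begin{proposition}\label{mixed}
On $U\times U$,
\[
2\Box\Psi\ge-\frac{e(x)+e(y)}{1+\kappa H/2}.
\]
\end{proposition}

\begin{proof}
Fix $a,b\in\R^n$ and apply Lemma~\ref{four} to $p=u(x)$, $p'=u(x+ta)$, $q=u(y)$
and $q'=u(y+tb)$. Divide by $t^2$ and let $t\to0^+$. The left side is minus a
mixed difference quotient of $\Psi$, so it converges as a distribution to
$-B(a,b)$, where $B(a,b)=a^ib^j\partial_{x^i}\partial_{y^j}\Psi$. The right side
is bounded, and converges almost everywhere by (B). Since
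$\cosh^2(D/2)=1+H/2$ when $\kappa=1$, in both cases we obtain
\begin{equation}\label{B}
-B(a,b)\le\frac{\sqrt{\pi_x(a,a)\,\pi_y(b,b)}}{1+\kappa H/2}
\le\frac{\pi_x(a,a)+\pi_y(b,b)}{2(1+\kappa H/2)}.
\end{equation}
Replacing $a$ by $-a$ gives the same bound for $B(a,b)$. Thus the distributions
$\partial_{x^i}\partial_{y^j}\Psi$ are bounded functions. Letting $(a,b)$ range
over a countable dense set, we see that at almost every $(x,y)$ inequality
\eqref{B} holds for all $a$ and $b$. At such a point take $a=E_k(x)$ and
$b=P_{xy}E_k(x)$, and sum over $k$. Both families are orthonormal bases, so the
numerators add up to $e(x)+e(y)$.
\end{proof}

\section{The Bochner Inequality}\label{Sbochner}

We prove the inequality for the tensor $\pi$ first, and take the trace
afterwards.

\begin{proposition}\label{tensor}
For every smooth vector field $Z$ on $U$,
\[
\frac12(\Delta\pi)(Z,Z)\ge\pi(Ric\,Z,Z)
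+\kappa\Big(\abs{\nabla u}^2\pi(Z,Z)-\abs{\pi Z}^2\Big).
\]
\end{proposition}

\begin{proof}
Proposition~\ref{pure}, applied with $Q=u(y)$ and with $Q=u(x)$ and integrated in
the remaining variable, gives
\[
\Delta_xH+\Delta_yH\ge(1+\kappa H)\big(e(x)+e(y)\big)
\]
on $U\times U$. Add Proposition~\ref{mixed} to get
\begin{equation}\label{twopoint}
LH-2\Box(H-\Psi)\ge m(D)\big(e(x)+e(y)\big),
\end{equation}
where
\[
m(r)=1+\kappa h(r)-\frac1{1+\kappa h(r)/2}=\frac34\kappa r^2+O(r^4).
\]
Substitute $y=x+\eps w$, write $D_\eps(x,w)=D(x,x+\eps w)$, and divide by
$\eps^2$. Then \eqref{twopoint} becomes
\begin{equation}\label{scaled}
L_\eps\left[\frac{h(D_\eps)}{\eps^2}\right]
-2\eps^2\Box_\eps\left[\frac{(h-\psi)(D_\eps)}{\eps^4}\right]
\ge\frac{m(D_\eps)}{\eps^2}\big(e(x)+e(x+\eps w)\big).
\end{equation}

Let $\Pi(x,w)=\pi_x(w,w)$. By (A), (B) and Fubini's theorem, $D_\eps^2/\eps^2$ is
locally bounded uniformly in $\eps$ and converges to $\Pi$ at almost every
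$(x,w)$. By \eqref{taylor}, the two functions in square brackets therefore
converge in $L^1_{loc}(U\times\R^n)$ to $\Pi/2$ and $\kappa\Pi^2/16$. Translation
is continuous in $L^1_{loc}$, so the right side of \eqref{scaled} converges in
$L^1_{loc}$ to $\frac32\kappa e\Pi$. By Proposition~\ref{limit}, the adjoints of
$L_\eps$ and $\eps^2\Box_\eps$, applied to any fixed test function, converge
uniformly. We may thus pass to the limit:
\[
\frac12L_0\Pi+\frac\kappa8\Delta_w\Pi^2\ge\frac32\kappa e\Pi .
\]
Since $\Pi$ is quadratic in $w$, we have $\Delta_w\Pi^2=4e\Pi+8\abs{\pi w}^2$.
Together with \eqref{L0}, this gives
\begin{equation}\label{inw}
\frac12(\Delta\pi)(w,w)-\pi(Ric\,w,w)-\kappa\big(e\,\pi(w,w)-\abs{\pi w}^2\big)\ge0
\end{equation}
on $U\times\R^n$.

The left side of \eqref{inw} has the form $S_{ij}(x)w^iw^j$ for distributions
$S_{ij}$ on $U$. Test it against $\eta(x)\phi_\delta(w-Z(x))$, where
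$0\le\eta\in C_c^\infty(U)$ and $\phi_\delta\ge0$ is a standard mollifier. As
$\delta\to0$, the functions $\int\phi_\delta(w-Z(x))\,w^iw^j\,dw$ converge to
$Z^iZ^j$ with all derivatives. Hence $S_{ij}Z^iZ^j\ge0$ on $U$.
\end{proof}

\begin{proof1}
Take $Z=E_k$ in Proposition~\ref{tensor} and sum over $k$. The metric is
parallel, so $\sum_k(\Delta\pi)(E_k,E_k)=\Delta\abs{\nabla u}^2$. Also
$\sum_k\pi(Ric\,E_k,E_k)=Ric:\pi$ and $\sum_k\abs{\pi E_k}^2=\pi:\pi$. Therefore
\[
\frac12\Delta\abs{\nabla u}^2\ge Ric:\pi+\kappa\big(\abs{\nabla u}^4-\pi:\pi\big)
\]
on $U$, and a partition of unity gives the same inequality on $M$. The cases
$\kappa=0$ and $\kappa=1$ are the two assertions.
\end{proof1}

\begin{remark}
If $X$ is a manifold of constant curvature $-\kappa$, the Weitzenb\"ock formula
shows that the two sides in Proposition~\ref{tensor} differ by exactly
$\sum_k\abs{\nabla du(E_k,Z)}^2$. As in \cite{F}, this Hessian term is the part
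of the Eells--Sampson identity that the argument does not recover.
\end{remark}

\end{document}
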